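\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Dqc}{D_{\mathrm{QCoh}}}

\title{Stable indecomposability via the K\"unneth formula}
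\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pirozhkov proved that a scheme finite over an abelian variety is noncommutatively stably semiorthogonally indecomposable (NSSI). We give a short proof of this theorem over an arbitrary field. It studies the cohomology of one perfect complex, by means of the K\"unneth formula and semicontinuity. Base change of linear categories, Picard schemes and the Fourier--Mukai equivalence are not used. We also show that the theorem remains true if the classical generator is dropped from the definition of NSSI, and becomes false if properness is dropped as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The derived category of an abelian variety has no nontrivial semiorthogonal decompositions. Pirozhkov \cite{Pir23} discovered a relative form of this fact: a decomposition of a category that is proper over an abelian variety, and has a classical generator, is automatically linear over it. This has since been applied to irregular surfaces, see \cite{Oka23}, and to hyperelliptic varieties, see \cite{BDN24}. The purpose of this paper is to derive the result from the basic theorems on coherent cohomology.

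Let $Y$ be a quasi-compact separated scheme over a field $\kk$. As in \cite{Per19}, a \emph{$\Perf(Y)$-linear category} is a small idempotent-complete stable $\infty$-category $\fD$ that is a module over $\Perf(Y)$. We write $D\cdot S$ for the action of $S\in\Perf(Y)$ on $D\in\fD$. The other terms in the following definition are recalled in Section~\ref{sec:prelim}.

\begin{definition}[{\cite[Definition~1.3]{Pir23}}]\label{def:nssi}
The scheme $Y$ is \emph{NSSI} if the following holds. Whenever $\fD$ is a $\Perf(Y)$-linear category, proper over $Y$ and with a classical generator, every left admissible subcategory $\mA\subset\fD$ satisfies $\mA\cdot S\subset\mA$ for all $S\in\Perf(Y)$.
\end{definition}

The result we reprove is \cite[Theorem~1.4]{Pir23}.

\begin{theorem}[= Theorem~\ref{impl:main}]\label{thm:main}
Let $\kk$ be any field, and let $f\colon Y\to X$ be a finite morphism from a $\kk$-scheme to an abelian variety over $\kk$. Then $Y$ is NSSI.
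\end{theorem}

A single perfect complex $H$ on $X$ detects which vector bundles preserve $\mA$: the bundle $f^*E$ does so exactly when $H\otimes E$ is \emph{acyclic}, \textit{i.e.}, $\RG(X,H\otimes E)=0$. Such bundles $E$ include $\OO_X$ and are closed under tensor products. The case $F=H$ of the next statement then forces $H=0$.

\begin{proposition}[= Proposition~\ref{impl:key}]\label{prop:key}
Let $F$ and $H$ be perfect complexes on an abelian variety, with $F$ acyclic and $H\neq0$. Then there are vector bundles $E$ and $E'$ such that $F\otimes E$ and $F\otimes E'$ are acyclic, but $H\otimes E\otimes E'$ is not.
\end{proposition}

The only earlier proof of Theorem~\ref{thm:main} known to us is the original one, which has four stages. It proves an openness theorem for objects of the categories $\fD\boxtimes\Perf(U)$, using base change for admissible subcategories, generators and mapping objects. It applies this over the Picard scheme to show that $\mA$ is preserved by the image of the Fourier--Mukai functor. It invokes Mukai's theorem \cite{Muk81} that this functor is an equivalence. Finally it passes from $X$ to $Y$ by pulling back a generator of $\Perf(X)$. See \cite[Theorems~3.1 and~3.3, Proposition~3.4, Lemma~2.14]{Pir23}. In our proof $\fD$ is never base changed, not even to a field extension, and the dual abelian variety does not appear. One application of the K\"unneth formula takes the place of Mukai's theorem.

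Several ideas are borrowed. Combining semicontinuity with the connectedness of a group, as we do in Step~2 of the proof of Proposition~\ref{impl:key}, is the idea behind the $\Pic^0$-invariance theorem of Kawatani and Okawa \cite{KO15} and its generalization in \cite{Pir23}. Linearity is tested by the vanishing of a relative Hom complex in \cite[Lemma~2.7]{Kuz11} and in the proof of \cite[Theorem~4.1]{Pir23}, a separate result on fibrations that we do not revisit. The change of coordinates on $X\times X$ in Step~1 is classical; see \cite[\S16]{Mum70} and compare \cite[Proposition~3.11]{Muk81}. What we add is the reduction to Proposition~\ref{prop:key}, and the observation that these elementary arguments suffice to prove it over any field.

The erratum to \cite{Pir23} raises the question whether abelian varieties satisfy Definition~\ref{def:nssi} with both conditions on $\fD$ removed. Example~\ref{ex:nonproper} shows that elliptic curves do not. However, Proposition~\ref{prop:key} lets us remove one of the two.

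\begin{theorem}[= Theorem~\ref{impl:nogen}]\label{thm:nogen}
Let $Y$ be finite over an abelian variety, and let $\fD$ be a $\Perf(Y)$-linear category proper over $Y$. Then every left admissible subcategory of\, $\fD$ is preserved by $\Perf(Y)$.
\end{theorem}

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:proof} proves Proposition~\ref{prop:key} and Theorem~\ref{thm:main}. Section~\ref{sec:hyp}, which is not needed for those results, contains Theorem~\ref{thm:nogen} and the example.

\subsubsection*{Notation and conventions}
All functors between derived categories are derived, and products of schemes are taken over $\kk$. We write $\langle G\rangle$ for the smallest thick subcategory containing an object $G$; here \emph{thick} means strictly full, triangulated and closed under direct summands. References to \cite{Pir23} are to the corrected version.

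\section{Preliminaries}\label{sec:prelim}

\subsection{Background on admissible subcategories}
A strictly full triangulated subcategory $\mA\subset\fD$ is \emph{left admissible} if its inclusion has a left adjoint $\alpha$. In that case the inclusion of $\mB:={}^\perp\mA$ has a right adjoint $\beta$, we have $\mA=\mB^\perp$, and each $D\in\fD$ fits into a triangle
\[
\beta D\longrightarrow D\longrightarrow \alpha D;
\]
see \cite[Lemma~3.1]{Bon89}. Both subcategories are thick, and both functors are exact. We keep this notation throughout.

An object $G$ is a \emph{classical generator} if $\langle G\rangle=\fD$. An exact functor $\Phi$ sends $\langle G\rangle$ into $\langle\Phi G\rangle$, because preimages of thick subcategories are thick. So for a classical generator $G$ we have
\begin{equation}\label{eq:gen}
\mA=\langle\alpha G\rangle,\qquad \mB=\langle\beta G\rangle .
\end{equation}

\subsection{Mapping objects}
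Two objects $D,D'$ of a $\Perf(Y)$-linear category have a \emph{mapping object} $\sHom(D,D')\in\Dqc(Y)$, which represents the functor $S\mapsto\RHom(D\cdot S,D')$ on $\Perf(Y)$. The category is \emph{proper over $Y$} if all mapping objects are perfect; see \cite[Section~2.3 and Lemma~4.7]{Per19}. The actions of $S$ and $S^\vee$ are adjoint, so
\begin{equation}\label{eq:hom}
\RHom(D,D'\cdot S)\cong\RHom(D\cdot S^\vee,D')\cong\RG\bigl(Y,\sHom(D,D')\otimes S\bigr).
\end{equation}

\subsection{Acyclicity in families}
We use cohomology and base change in the following form.

\begin{lemma}\label{lem:families}
Let $X$ be a proper $\kk$-scheme, $T$ a $\kk$-scheme of finite type, and $P\in\Perf(X\times T)$. For $t\in T$, let $P_t$ be the restriction of $P$ to $X\times\Spec\kk(t)$.
\begin{enumerate}
\item The set of $t\in T$ for which $P_t$ is acyclic is open.
\item If $P_t$ is acyclic for all closed points $t$, then $P$ is acyclic. The converse holds if\, $T$ is affine.
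\end{enumerate}
\end{lemma}

\begin{proof}
The projection $q\colon X\times T\to T$ is flat and proper, so $q_*P$ is perfect and its derived fiber at $t$ is $\RG(P_t)$; see \cite[Tag~0B91]{Sta}. By Nakayama's lemma, $P_t$ is acyclic exactly when $t$ lies outside the support of $q_*P$, which is closed. This gives (1), and (2) follows since $\RG(P)=\RG(T,q_*P)$.
\end{proof}

\section{NSSI property via translates of a line bundle}\label{sec:proof}

We begin with the geometric statement.

\begin{proposition}[= Proposition~\ref{prop:key}]\label{impl:key}
Let $X$ be an abelian variety over $\kk$, and let $F,H\in\Perf(X)$, with $F$ acyclic and $H\neq0$. Then there are vector bundles $E$ and $E'$ on $X$ such that $F\otimes E$ and $F\otimes E'$ are acyclic, but $H\otimes E\otimes E'$ is not.
\end{proposition}

\begin{proof}
In Steps 1 and 2 we assume that $\kk$ is algebraically closed, and we find line bundles with these properties.

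\emph{Step 1: a twist of $H$ that is not acyclic.}
Let $L$ be a high power of an ample line bundle. By Serre vanishing and global generation, applied to the cohomology sheaves of $H$, the complex $H\otimes L$ is not acyclic. By Serre duality, neither is $L^{-1}$. Let $p,m\colon X\times X\to X$ be the first projection and the addition. Since $(p,m)$ is an automorphism of $X\times X$, the K\"unneth formula gives
\[
\RG\bigl(X\times X,\;p^*(H\otimes L)\otimes m^*L^{-1}\bigr)\cong\RG(X,H\otimes L)\otimes_\kk\RG(X,L^{-1})\neq0 .
\]
Write $L_x:=(m^*L)|_{X\times\{x\}}$ for the translate of $L$ by $x$. By Lemma~\ref{lem:families}(2), there is a point $x\in X(\kk)$ such that $H\otimes L\otimes L_x^{-1}$ is not acyclic.

\emph{Step 2: factoring the twist.}
For any $y\in X(\kk)$ we have
\[
L\otimes L_x^{-1}\cong E\otimes E',\qquad\text{where}\quad E:=L\otimes L_y^{-1},\quad E':=L_y\otimes L_x^{-1}.
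\]
The complex $F\otimes E$ is acyclic for $y=0$, and $F\otimes E'$ is acyclic for $y=x$. Both conditions on $y$ are open by Lemma~\ref{lem:families}(1). As $X$ is irreducible, some $y\in X(\kk)$ satisfies both.

\emph{Step 3: arbitrary fields.}
Extending the field affects neither acyclicity nor the condition $H\ne0$, and any line bundle on $X_{\overline{\kk}}$ is defined over a finite extension of $\kk$. So the first two steps give a finite extension $K/\kk$ and line bundles $M,M'$ on $X_K$ such that $F_K\otimes M$ and $F_K\otimes M'$ are acyclic, but $H_K\otimes M\otimes M'$ is not. Let $\pi\colon X_K\to X$ be the projection, and take the vector bundles $E:=\pi_*M$ and $E':=\pi_*M'$. By the projection formula, $F\otimes E$ and $F\otimes E'$ are acyclic. The complex $H\otimes E\otimes E'$ is the pushforward to $X$ of
\[
P:=p_1^*H\otimes p_{12}^*M\otimes p_{13}^*M'\in\Perf(X\times\Spec K\times\Spec K),
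\]
where $p_1,p_{12},p_{13}$ are the projections. Indeed, over an affine open $\Spec R\subset X$ the sheaf $p_{12}^*M\otimes p_{13}^*M'$ is given by the module $M\otimes_RM'$. At the diagonal point $t$ of the affine scheme $\Spec K\times\Spec K$ we have $P_t\cong H_K\otimes M\otimes M'$, which is not acyclic. By Lemma~\ref{lem:families}(2), $P$ is not acyclic, and hence neither is $H\otimes E\otimes E'$.
\end{proof}

\begin{theorem}[= Theorem~\ref{thm:main}]\label{impl:main}
Let $\kk$ be any field, and let $f\colon Y\to X$ be a finite morphism from a $\kk$-scheme to an abelian variety over $\kk$. Then $Y$ is NSSI.
\end{theorem}

\begin{proof}
Let $\mA\subset\fD$ be as in Definition~\ref{def:nssi}. Choose a classical generator $G$ of $\fD$, and put $\mH:=\sHom(\beta G,\alpha G)\in\Perf(Y)$. By \eqref{eq:gen}, \eqref{eq:hom} and the equality $\mA=\mB^\perp$, for every $S\in\Perf(Y)$ we have
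\begin{equation}\label{eq:criterion}
\mA\cdot S\subset\mA
\iff \RHom\bigl(\beta G,(\alpha G)\cdot S\bigr)=0
\iff \mH\otimes S\text{ is acyclic}.
\end{equation}
It is therefore enough to show that $\mH=0$.

The complex $H:=f_*\mH$ is perfect, because $f$ is finite and $X$ is smooth. For a vector bundle $E$ on $X$, the projection formula and \eqref{eq:criterion} show that $H\otimes E$ is acyclic if and only if $f^*E$ preserves $\mA$. Now $\OO_Y$ preserves $\mA$, and if $f^*E$ and $f^*E'$ preserve $\mA$, then so does their tensor product. Thus $H$ is acyclic, and $H\otimes E\otimes E'$ is acyclic whenever $H\otimes E$ and $H\otimes E'$ are. Proposition~\ref{impl:key} with $F=H$ shows that $H=0$. Since $f$ is affine, $\mH=0$.
\end{proof}

\section{Generators and properness}\label{sec:hyp}

Here we examine the two conditions on $\fD$ in Definition~\ref{def:nssi}. The first is removed by using Proposition~\ref{impl:key} with two different complexes.

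\begin{theorem}[= Theorem~\ref{thm:nogen}]\label{impl:nogen}
Let $f\colon Y\to X$ be a finite morphism to an abelian variety over $\kk$, and let $\fD$ be a $\Perf(Y)$-linear category proper over $Y$. Then every left admissible subcategory $\mA\subset\fD$ is preserved by $\Perf(Y)$.
\end{theorem}

\begin{proof}
Fix $A\in\mA$ and $B\in\mB$. By \eqref{eq:hom}, it suffices to show that $\mH:=\sHom(B,A)$ is zero. Since $Y$ is quasi-compact and separated, $\Perf(Y)$ has a classical generator $Q$; see \cite[Theorems~2.1.2 and~3.1.1]{BVdB03}. Put
\[
B':=\beta(A\cdot Q),\qquad A':=\alpha(B\cdot Q),\qquad \mF:=\sHom(B',A)\oplus\sHom(B,A').
\]
The perfect complex $\mF$ is acyclic by semiorthogonality.

Suppose that $\mF\otimes S$ is acyclic for some $S\in\Perf(Y)$. Then $\RHom(B',A\cdot S)=0$ by \eqref{eq:hom}. The object $C:=\beta(A\cdot S)$ lies in $\langle B'\rangle$, so $\RHom(C,C)\cong\RHom(C,A\cdot S)=0$. Hence $C=0$, that is, $A\cdot S\in\mA$. In the same way, $\RHom(B\cdot S^\vee,A')=0$ and $\alpha(B\cdot S^\vee)\in\langle A'\rangle$ imply $B\cdot S^\vee\in\mB$. Consequently, if $\mF\otimes S_1$ and $\mF\otimes S_2$ are acyclic, then
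\[
\RG(Y,\mH\otimes S_1\otimes S_2)\cong\RHom(B\cdot S_2^\vee,A\cdot S_1)=0 .
\]
We apply this to pullbacks of vector bundles from $X$. Proposition~\ref{impl:key} with $F=f_*\mF$ and $H=f_*\mH$ then gives $f_*\mH=0$, so $\mH=0$.
\end{proof}

Properness cannot be omitted from Theorem~\ref{impl:nogen}. The example uses the standard construction of a Bousfield localization by attaching cells.

\begin{example}\label{ex:nonproper}
Let $Y$ be an elliptic curve over an algebraically closed field. Let $\fD\subset\Dqc(Y)$ consist of the complexes whose cohomology sheaves have spaces of sections of at most countable dimension on all affine opens. This category is essentially small, since a complex on a smooth curve is the sum of its shifted cohomology sheaves. It is closed under shifts, cones, summands, countable sums and tensoring with perfect complexes, so it is $\Perf(Y)$-linear.

Let $\mA\subset\fD$ be the subcategory of acyclic complexes. It contains any nontrivial line bundle $N$ of degree zero, but not $N\otimes N^{-1}$. So it is not preserved by $\Perf(Y)$.

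Nevertheless $\mA$ is left admissible. Given $D_0\in\fD$, define $D_{n+1}$ inductively as the cone of the evaluation map $\RG(Y,D_n)\otimes_\kk\OO_Y\to D_n$, and let $D_\infty$ be the homotopy colimit. Only countable sums occur, so $D_\infty\in\fD$. Each map $D_n\to D_{n+1}$ is zero on $H^*(Y,-)$, so $D_\infty\in\mA$. For $A\in\mA$, each of these maps induces an isomorphism on $\RHom(-,A)$, so $\RHom(D_\infty,A)\cong\RHom(D_0,A)$. Thus $D_0\mapsto D_\infty$ is left adjoint to the inclusion.
\end{example}

\end{document}
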